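\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title[Geodesics in metabelian groups]{The complexity of computing geodesics in metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a polynomial-time algorithm to compute geodesics in any finitely generated abelian-by-cyclic group, with any finite generating set. In a large class of metabelian groups we prove the converse: a group that is not virtually abelian-by-cyclic has a generating set for which computing geodesics is NP-hard. The problem is NP-hard for Baumslag's finitely presented metabelian group with its standard generators.
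\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$, and write $|g|$ for the length of a shortest word in $S^{\pm1}$ representing $g$. Miasnikov, Roman'kov, Ushakov and Vershik \cite{MRUV} studied the {\em bounded geodesic length problem}:
\begin{itemize}
\item on input a word representing $g$ and an integer $n$, decide if $|g|\leq n$.
\end{itemize}
They found it to be NP-complete for free metabelian groups with their free generators. By contrast, Elder \cite{Elder} computed geodesics in linear time in the metabelian groups $BS(1,p)=\langle a,t\mid tat^{-1}=a^p\rangle$, with generators $a,t$. Computing a geodesic is polynomial-time equivalent to the decision problem \cite{ER}.

In this article we ask which feature of a metabelian group accounts for the difference. Our first result says that only one property of $BS(1,p)$ is needed for polynomial time, and that the generating set plays no role.

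\begin{thm}\label{thm:easy}
In a finitely generated virtually abelian-by-cyclic group, geodesics can be computed in polynomial time with respect to every finite generating set.
\end{thm}

This covers $\Z^d\rtimes_M\Z$ for every $M\in GL_d(\Z)$, whatever its eigenvalues, the lamplighter groups, $\Z\wr\Z$, and every finitely generated metabelian group whose abelianization has rank one.

The converse is stated in terms of the group $\Aff(K)$ of maps $z\mapsto \chi z+\tau$ of a field $K$, where $\chi\neq0$ is the {\em multiplier}. The {\em rank} of a representation $G\to\Aff(K)$ is the torsion-free rank of its group of multipliers, and its {\em dimension} is the Krull dimension of the ring they generate. We call the representation {\em wide} if its image is non-abelian and
\[\text{dimension}\ \geq\ \text{rank}\ \geq\ 1.\]
The groups $BS(1,p)$, $\Z^2\rtimes_M\Z$ with $M$ hyperbolic, $\Z\wr\Z^r$, $(\Z/p)\wr\Z^r$ with $p$ prime, and the non-abelian free metabelian groups all have faithful wide representations. So does Baumslag's group \cite{Baumslag}
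\[\mathcal B=\langle a,s,t\mid [a,a^t]=[s,t]=1,\ a^s=aa^t\rangle\cong\Z[x^{\pm1},(1+x)^{-1}]\rtimes\Z^2 .\]

\begin{thm}\label{thm:dichotomy}
Let $G$ be a finitely generated subgroup of $\Aff(K_1)\times\dots\times\Aff(K_m)$ that meets each factor non-trivially, and suppose one of the $m$ projections is wide. If $G$ is not virtually abelian-by-cyclic, then its bounded geodesic length problem is NP-complete for some finite generating set.
\end{thm}

So if $\mathrm P\neq\mathrm{NP}$, such a group has polynomial-time geodesics for all generating sets if and only if it is virtually abelian-by-cyclic. A factor that meets $G$ trivially can simply be dropped. Hence this equivalence holds, for example, for every finitely generated subgroup of a direct product of the groups just listed.

The main case of Theorem \ref{thm:dichotomy} is the following, which allows any metabelian group and applies to natural generating sets. {\em Rectilinear} generating sets are defined in Section \ref{sec:prelim}. They always exist in rank at least two.

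\begin{thm}\label{thm:hard}
Let $G$ be a finitely generated metabelian group with a wide representation of rank at least two. Its bounded geodesic length problem is NP-complete for every rectilinear generating set.
\end{thm}

\begin{cor}\label{cor:examples}
The bounded geodesic length problem is NP-complete for:
\begin{enumerate}
\item Baumslag's group $\mathcal B$ with generators $a,s,t$;
\item every finitely presented metabelian group of infinite Hirsch length whose abelianization has rank two, with a suitable generating set (any generating pair is suitable);
\item the group generated by two non-commuting affine maps of $\C$, with these generators, if the multipliers are multiplicatively independent and not both algebraic.
\end{enumerate}
\end{cor}

In (3), if the multipliers are dependent then Theorem \ref{thm:easy} applies instead.

Theorem \ref{thm:hard} contains the result of \cite{MRUV}, and the hardness of geodesics in $(\Z/2)\wr\Z^2$ that goes back to Parry \cite{Parry}. In those groups the relevant module embeds in a free one, so an element has a support, which a geodesic must visit. In $\mathcal B$ there is no support, since the relation $a^s=aa^t$ lets a conjugate of $a$ be produced from arbitrarily far away. Our main technical result, Proposition \ref{prop:isolated}, shows that a word of length $n$ can only do this from distance $O(\log^2n)$. Its proof uses the congruence $f(X^p)\equiv f(X)^p \pmod p$ in the manner of Dobrowolski \cite{Dob} and Kari and Szabados \cite{KS}.

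The algorithm follows \cite{Elder}, and its extension by Diekert and Laun \cite{DL}, in tracking a candidate geodesic against the input one level at a time. Here the discrepancy is unbounded and a geodesic may cross a level many times. We deal with this by replacing words with flows, as in \cite{DLS,MRUV}, and recording connectivity as in \cite{RR}. The group and generating set are fixed throughout, and the degree of the polynomial depends on them, so we do not recover the linear bound of \cite{Elder}.

Our results fall short of classifying all metabelian groups. They say nothing about $\Z[1/6]\rtimes\langle2,3\rangle$, where the rank is two and the dimension one, or about $BS(1,2)\times N$ with $N$ the Heisenberg group. We also do not know whether Theorem \ref{thm:hard} holds for every generating set.

\section{Preliminaries}\label{sec:prelim}

A finitely generated metabelian group embeds in a finite product of linear groups \cite{Wehrfritz}, so its word problem is solvable in polynomial time \cite{LZ,Simon}. Its bounded geodesic length problem therefore lies in NP, and we need only prove hardness.

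For $\rho\colon G\to\Aff(K)$ we write $\rho(g)(z)=\chi(g)z+\tau(g)$. Then $\chi$ is a homomorphism, and
\begin{equation}\label{eq:cocycle}
\tau(g_1\cdots g_n)=\sum_{j=1}^n\tau(g_j)\,\chi(g_1\cdots g_{j-1}).
\end{equation}
Put $\Gamma=\chi(G)$ and let $r$ be its rank. We write $\pi$ both for the quotient map $\Gamma\to\Gamma/\text{torsion}\cong\Z^r$ and for the composite $G\to\Z^r$.

A finite generating set $S$ gives a norm $\|\cdot\|$ on $\R^r$, whose unit ball is the convex hull of $\pi(S^{\pm1})$. We call $S$ {\em rectilinear} if there are $e_1,e_2\in\Q^r$ with
\[\|z_1e_1+z_2e_2\|=|z_1|+|z_2|\qquad\text{for all }z_1,z_2\in\R.\]
If $r\geq2$, this holds whenever the non-zero elements of $\pi(S)$ form a basis of $\Z^r$. We can always arrange that, by taking lifts of a basis together with finitely many elements of $\ker\pi$. If $r=2$ then every generating pair is rectilinear.

Given $u_1,u_2\in G$, a path $\omega$ in the square grid $\Z^2$ spells an element $\omega(u_1,u_2)$, where horizontal steps read $u_1^{\pm1}$ and vertical steps read $u_2^{\pm1}$. The next lemma is standard \cite{DLS,MRUV}.

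\begin{lem}[Flows]\label{lem:flow}
If $G$ is metabelian and $\omega$ is a closed path based at the origin, then $\omega(u_1,u_2)$ lies in $G'$ and depends only on the signed number of times $\omega$ crosses each edge.
\end{lem}

Indeed, if $F$ is free of rank two then the grid has fundamental group $F'$ and first homology $F'/F''$.

\section{Carries}

Let $A$ be a $\Z[t^{\pm1}]$-module and $C\subset A$ a finite set. Let $A^+(n)$ be the set of sums of at most $n$ terms $\pm t^ic$ with $c\in C$ and $0\leq i\leq n$. Define $A^-(n)$ in the same way with $-n\leq i<0$. Each set can have exponential size, but their intersection cannot.

\begin{lem}[Carries]\label{lem:carry}
There is a finitely generated additive subgroup $A_0\leq A$ such that for all $n\geq2$, the set $A^+(n)\cap A^-(n)$ lies in a ball of radius $n^{O(1)}$ in $A_0$.
\end{lem}

\begin{proof}
Map the free module on $C$ to $A$. The kernel is generated by finitely many relators, and we may assume their $t$-exponents lie in $[0,k]$. Suppose $f^+$ and $f^-$ have the same image, where $f^+$ has only non-negative exponents and $f^-$ only negative ones. Write $f^+-f^-=h^++h^-$, where $h^+$ is an integer combination of relators multiplied by non-negative powers of $t$, and $h^-$ uses negative powers. Then $f^+-h^+=f^-+h^-$ has all its exponents in $[0,k]$. So $A^+(n)\cap A^-(n)$ lies in the subgroup $A_0$ generated by the $t^ic$ with $0\leq i\leq k$.

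For the radius, assume $C$ generates $A$. Then $A\otimes\C$ is a finite direct sum of modules $\C[t^{\pm1}]$ and $\C[t^{\pm1}]/(t-\lambda)^j$. Give the free summands the $\ell^1$ norm and the others any norm, and let $x\in A^+(n)\cap A^-(n)$.

In a free summand $x$ has norm $O(n)$. In a summand with $|\lambda|\leq1$, positive powers of $t$ grow at most polynomially, so $x\in A^+(n)$ has norm $n^{O(1)}$. If $|\lambda|>1$, negative powers of $t$ are bounded, so $x\in A^-(n)$ has norm $O(n)$. Finally $A_0\otimes\C$ is a finite-dimensional subspace of $A\otimes\C$, and all norms on it are equivalent. Hence the coordinates of $x$ in $A_0$ modulo its finite torsion subgroup are at most $n^{O(1)}$.
\end{proof}

\section{The algorithm}

We now prove Theorem \ref{thm:easy}. We may assume $G$ is infinite. Then it has a finite index subgroup $H=A\rtimes\langle t\rangle$ with $A$ abelian and $t$ of infinite order. We write $A$ additively, as a $\Z[t^{\pm1}]$-module under conjugation.

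Fix a right transversal $\Theta\ni1$ for $H$, so that each element of $G$ is uniquely $a\,t^i\theta$ with $a\in A$, $i\in\Z$, $\theta\in\Theta$. For $\theta\in\Theta$ and $s\in S^{\pm1}$ write
\[\theta s=c(\theta,s)\,t^{d(\theta,s)}\theta'.\]
Let $C$ be the set of all $c(\theta,s)$, and let $d\geq1$ bound every $|d(\theta,s)|$.

Form a directed graph with vertex set $\Z\times\Theta$. For each $(i,\theta,s)$ it has an edge from $(i,\theta)$ to $(i+d(\theta,s),\theta')$ with label $t^ic(\theta,s)$. We say that this edge and its initial vertex have {\em level} $i$. Words correspond to directed paths from $o=(0,1)$. A path ending at $(i,\theta)$ represents $a\,t^i\theta$, where $a$ is the sum of its labels.

\subsection*{Step 1}
Trace the input word, of length $n\geq1$. Record its endpoint $v$ and the number of times $\phi_0(e)$ that it uses each edge $e$.

By Euler's theorem, a finitely supported function $\phi$ from edges to non-negative integers counts the edges of a word equal in $G$ to the input if and only if:
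\begin{itemize}
\item[(a)] its outflow minus inflow is $\mathbf 1_o-\mathbf 1_v$, as a function on vertices;
\item[(b)] its support is empty, or is connected and contains $o$;
\item[(c)] $\sum_it^i\delta_i=0$, where $\delta_i=\sum_{\theta,s}(\phi-\phi_0)(i,\theta,s)\,c(\theta,s)$.
\end{itemize}
We seek such a $\phi$ of least total. This total is at most $n$, so only levels in $[-dn,dn]$ are used.

\subsection*{Step 2}
Define the {\em carry} into level $i$ by $c_i=t^{-i}\sum_{j<i}t^j\delta_j$. Then
\begin{equation}\label{eq:carry}
c_{-dn}=0,\qquad t\,c_{i+1}=c_i+\delta_i,
\end{equation}
and (c) says that $c_{dn+1}=0$. If (c) holds we also have $c_i=-t^{-i}\sum_{j\geq i}t^j\delta_j$. So for a solution of total at most $n$, every carry lies in $A^+(3dn)\cap A^-(3dn)$.

List the ball $\mathcal C\subset A_0$ that contains this set by Lemma \ref{lem:carry}. It has polynomial size, since $A_0$ is a finitely generated abelian group. For $c_i,c_{i+1}\in\mathcal C$, equation \eqref{eq:carry} takes place in the fixed finitely generated abelian group $A_0+tA_0$, so it can be checked by integer arithmetic.

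\subsection*{Step 3}
Assign the values of $\phi$ one level at a time. At stage $i$ the edges of level less than $i$ have been assigned. Let the {\em window} $W_i$ consist of $o$, $v$ and the vertices with level in $[i-d,i+d)$. It has bounded size, and it contains every vertex that meets both an assigned and an unassigned edge.

Call a partial assignment {\em admissible} if:
\begin{itemize}
\item its total is at most $n$ and its carries $c_j$ for $j\leq i$ lie in $\mathcal C$;
\item inflow equals outflow at each vertex outside $W_i$;
\item each component of its support meets $W_i$.
\end{itemize}
A solution of total at most $n$ is admissible at every stage. The {\em state} of an admissible assignment consists of its total, the carry $c_i$, the outflow minus inflow at each vertex of $W_i$, and the intersections of the components of its support with $W_i$.

There are polynomially many states. There are also polynomially many ways to assign the boundedly many edges of level $i$. The state and these new values determine whether the extension is admissible, and its state. So in polynomial time we can list the states that occur at each stage, keeping one partial assignment for each.

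\subsection*{Step 4}
At stage $dn+1$, conditions (a), (b) and (c) can be read from the state. Among the states satisfying them choose one of least total, and output the word read along an Euler path from $o$ for its assignment. This is a geodesic for the input, which proves Theorem \ref{thm:easy}.

\section{Vanishing sums}

The next result says that a term in a short vanishing sum always has another term nearby. It takes the place of the support in a free module.

\begin{prop}\label{prop:isolated}
Let $\Gamma\leq K^\times$ be finitely generated of rank $r\geq1$, and suppose it generates a ring of Krull dimension at least $r$. Fix a norm on $\R^r$ and a finite set $C\subset K$. There is a constant $\kappa$ with the following property. Suppose $n\geq2$ and
\[c_0\gamma_0+c_1\gamma_1+\dots+c_l\gamma_l=0,\]
where $l\leq n$, $c_i\in C$, $c_0\neq0$, $\gamma_i\in\Gamma$ and $\|\pi(\gamma_i)-\pi(\gamma_0)\|\leq n$ for all $i$. Then $\|\pi(\gamma_i)-\pi(\gamma_0)\|\leq\kappa\log^2n$ for some $i\geq1$.
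\end{prop}

We prove this in four steps. Implied constants depend only on $\Gamma$, $C$ and the norm. Dividing by $\gamma_0$, assume $\gamma_0=1$, and put $D=\min_{i\geq1}\|\pi(\gamma_i)\|$.

\subsection*{Step 1}
We pass to Laurent polynomials. Write $\Gamma$ as the product of a finite group and a free abelian group with basis $x_1,\dots,x_r$. Enlarging $C$, we may assume each $\gamma_i$ lies in the second factor. Let $\Lambda=\Z[X_1^{\pm1},\dots,X_r^{\pm1}]$, and let $R=\Lambda/\mathfrak p$ be its image in $K$ under $X_j\mapsto x_j$.

The ring generated by $\Gamma$ is integral over $R$, so $\dim R\geq r$. As $\Lambda$ is a unique factorization domain of dimension $r+1$, the prime $\mathfrak p$ is zero or is generated by one irreducible element $f$.

Choose a basis for the span of $C$ over the fraction field of $R$, such that all elements of $C$ have coordinates in $R$. Taking a coordinate in which $c_0$ is non-zero, we may assume $C\subset R$. Fix a lift to $\Lambda$ of each element of $C$, and let $h_0$ be the lift of $c_0$. The sum lifts to
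\[h=h_0+h'\in\mathfrak p,\qquad h_0\notin\mathfrak p.\]
Call the largest norm of an exponent vector of a polynomial its {\em radius}, and write $\|h\|_1$ for the sum of the absolute values of the coefficients. Then $h_0$ has radius $O(1)$, the exponents of $h'$ have norm at least $D-O(1)$, and both $\|h\|_1$ and the radius of $h$ are $O(n)$.

If $\mathfrak p$ is zero or generated by a prime number, then $h_0$ and $h'$ must share a monomial, so $D=O(1)$. Assume from now on that $f$ has at least two terms. Then $K$ has characteristic zero, and $h=fu$ for some $u\in\Lambda$.

\subsection*{Step 2}
We show that the coefficients of $u$ are at most $n^{O(1)}$. Newton polytopes add under multiplication, so $u$ has radius $O(n)$. Regard polynomials as functions on the torus $|X_1|=\dots=|X_r|=1$, and let $M$ be the maximum of $|u|$ there. Each coefficient of $u$ is at most $M$ in absolute value, so its gradient is at most $n^{O(1)}M$. Hence $|u|\geq M/2$ on some ball of radius $\epsilon=n^{-O(1)}$.

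The function $f$ is analytic and non-zero, and the torus is compact. So for some $k$, the Taylor polynomials of $f$ of degree $k$ at all points have norms bounded away from zero. It follows that on every ball of small radius $\epsilon$, the maximum of $|f|$ is at least a constant times $\epsilon^k$. Since $|fu|\leq\|h\|_1=O(n)$ on the torus, we get $M\leq n^{O(1)}$.

\subsection*{Step 3}
We construct a small polynomial that is a multiple of $f$ modulo a large integer. Put $f_m=f(X_1^m,\dots,X_r^m)$. Its image in $K$ has the form $\sum_ja_j\mu_j^m$, where the $a_j$ are non-zero integers and no ratio of two of the $\mu_j$ is a root of unity. By the Skolem--Mahler--Lech theorem \cite{Lech}, such a sum vanishes for only finitely many $m$. So $f_p\notin\mathfrak p$ for all primes $p$ greater than some $p_0$.

For a parameter $P$, take products over primes:
\[F=\prod_{p_0<p\leq P}f_p,\qquad \Pi=\prod_{p_0<p\leq P}p.\]
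Then $F\notin\mathfrak p$. Each $f_p$ equals $f^p+p\,k_p$ for some $k_p\in\Lambda$ of radius $O(p)$. Multiplying these out gives
\[F\equiv fw\pmod\Pi\]
for some $w\in\Lambda$, where $F$ and $w$ have radius $O(P^2)$.

By Chebyshev's estimates, $\|F\|_1\leq e^{O(P/\log P)}$, whereas $\Pi\geq e^{cP}$ for a constant $c>0$ and all large $P$. By Step 2 we can therefore choose $P=O(\log n)$ so that every coefficient of $Fu$ has absolute value less than $\Pi$.

\subsection*{Step 4}
Since $Fu\equiv wh\pmod\Pi$, every monomial of $Fu$ occurs in $wh=wh_0+wh'$. So $Fu=v_0+v'$, where $v_0$ has radius $O(P^2)$ and the exponents of $v'$ have norm at least $D-O(P^2)$. Multiplying by $f$ gives
\[Fh_0-fv_0=fv'-Fh'.\]
If $D$ exceeds a sufficiently large multiple of $P^2$, the two sides have no monomial in common, so both vanish. Then $Fh_0\in\mathfrak p$, which is impossible as $\mathfrak p$ is prime. Thus $D=O(\log^2n)$, which proves Proposition \ref{prop:isolated}.

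\section{Hardness part one}

In this section we prove Theorem \ref{thm:hard}. We reduce from a problem that Garey and Johnson \cite{GJ} proved NP-complete in their work on rectilinear Steiner trees, and we adapt their construction:
\begin{itemize}
\item given a planar graph of maximum degree at most four and an integer $k\geq1$, decide if it has a vertex cover of size at most $k$ that induces a connected subgraph.
\end{itemize}
We may assume the graph is simple and connected, has $m\geq2$ edges, and that $k\leq m+1$. Put
\[q=2(m+k),\qquad B=2q(m+k-1)+1.\]
Distances in $\Z^2$ are measured in the $\ell^1$ norm unless stated otherwise.

Draw the graph in the square grid, with its edges as internally disjoint grid paths. This takes polynomial time \cite{TT}. Mark the midpoint of one unit segment on each edge, and then scale the picture by $100B$.

For each edge $e$, remove a length $q+1$ from both ends of its path, and add a solid axis-parallel square of side $20B$ centered at the marked point. The boundary of the $\ell^\infty$ neighborhood of radius one of this set is a simple closed grid path, the {\em loop} $L_e$. We orient it anticlockwise. It runs along both sides of the edge and bulges in the middle.

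For each end $v$ of $e$, the loop $L_e$ has a point at distance $q$ from $v$. Different loops are at least $2q-2$ apart, and come within $B+1$ of each other only near a common vertex. Let $X$ be the set of lattice points on the loops, and translate so that $0\in X$. A {\em tour} is a cyclic ordering of $X$, and its length is the sum of the distances between consecutive points.

\begin{lem}[Tours]\label{lem:tour}
If there is a connected vertex cover of size at most $k$, then some closed grid path of length at most $|X|+B-1$ consists of the oriented loops, each traversed once, and segments traversed once in each direction. If there is no such cover, then every tour has length greater than $|X|+B$.
\end{lem}

\begin{proof}
Let $U$ be such a cover. The incidence graph between $U$ and the $m$ edges is connected, so it has a spanning tree, with at most $m+k-1$ edges. For each incidence $(v,e)$ in this tree, join $v$ to $L_e$ by a segment of length $q$, once in each direction. An Euler circuit of the result has the required form and length.

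Now take a tour of length at most $|X|+B$. It has $|X|$ steps, each of length at least one. So each step has length at most $B+1$, and the steps longer than one number at most $B$ and have total length at most $2B$.

Consider the two sides of the bulge of $L_e$ that run parallel to the edge. Within distance $B+1$ of the middle $10B$ unit segments of such a side, the only points of $X$ lie on that side. The long steps along the side cover at most $3B$ points, counting their ends. So one of these unit segments has neither endpoint covered. This segment is a step of the tour, and no other step jumps over it.

Cut $L_e$ at one such segment on each of the two sides. This gives two arcs, one for each end of $e$, which are joined by exactly two steps of the tour. Write $L_{e,v}$ for the arc at the end $v$.

Call a step between different loops a {\em crossing}. It joins $L_{e,v}$ to $L_{e',v}$ for some vertex $v$. An even number of steps have exactly one end in $L_{e,v}$, so an even number of crossings do. Thus the crossings at $v$ form a multigraph on the arcs at $v$ in which all degrees are even. A component of it with $j\geq2$ arcs contains at least $j$ crossings.

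These components, over all $v$, connect the $m$ loops, so the numbers $j-1$ sum to at least $m-1$. Let $U$ be the set of vertices at which there is a crossing. Then there are at least $m-1+|U|$ crossings. Also the incidence graph between $U$ and the edges is connected, so $U$ is a connected vertex cover. Each crossing has length at least $2q-2$, so
\[(2q-3)(m-1+|U|)\leq B<B-1+(m+k)=(2q-3)(m+k).\]
Hence $|U|\leq k$.
\end{proof}

We now transfer this picture to $G$. Fix the wide representation $\rho$ and the rectilinear generating set $S$, with its vectors $e_1,e_2$.

\subsection*{Step 1}
We choose some constants. Each $e_i$ is a rational convex combination of $\pi(S^{\pm1})$. So there are words $s_1,s_2$ of a common length $\ell_0\geq1$ with $\pi(s_i)=\ell_0e_i$. Let $o_i\in K$ be the fixed point of $\rho(s_i)$.

The group $\rho(G')$ is a non-trivial group of translations invariant under the infinite group $\Gamma$, so it is infinite. Fix $a\in G'$ with
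\[\tau(a)\notin\{0,\ \pm(o_1-o_2)\}.\]
Let $C$ consist of $\tau(a)$, $\tau(a)\pm(o_1-o_2)$ and the $-\tau(s)$ for $s\in S^{\pm1}$. Let $\kappa$ be given by Proposition \ref{prop:isolated}.

\subsection*{Step 2}
We construct the instance. Put $N=|X|+B+\operatorname{diam}X$, and set
\[\ell=c\,\ell_0N^2,\qquad D=\kappa\log^2(2N\ell).\]
Here $c$ is an even constant, large enough that $N|a|\leq\ell/2$ and $2DN\leq\ell/2$ whatever the value of $N$. Let $u_i=s_i^{\ell/\ell_0}$, a word of length $\ell$. For $z\in\Z^2$ put
\[u_z=u_1^{z_1}u_2^{z_2},\qquad a_z=u_z\,a\,u_z^{-1},\qquad \mu_z=\chi(u_z).\]
As $G'$ is abelian, conjugating $a$ by any grid path from $0$ to $z$ gives $a_z$. As $S$ is rectilinear, $\|\pi(u_z)-\pi(u_{z'})\|$ is $\ell$ times the distance from $z$ to $z'$.

Let $\omega$ be a closed path which, for each loop in turn, goes from $0$ to the loop, runs round it once and returns the same way. Our instance is
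\[g=\omega(u_1,u_2)\prod_{z\in X}a_z,\qquad n=\left(|X|+B-\tfrac12\right)\ell.\]
A word for $g$ can be written down in polynomial time.

\subsection*{Step 3}
Suppose the cover exists. Read the path of Lemma \ref{lem:tour} as a word in $u_1,u_2$, starting from $0$, and insert $a$ at the first visit to each point of $X$. By Lemma \ref{lem:flow} the result represents $g$. Its length is at most $(|X|+B-1)\ell+|X||a|\leq n$.

\subsection*{Step 4}
Suppose instead that $g=y_1\cdots y_l$ with $y_j\in S^{\pm1}$ and $l\leq n$. We compute $\tau(g)$ in two ways using \eqref{eq:cocycle}.

A step of $\omega$ from $z$ to $z'$ that reads $u_i^{\pm1}$ contributes $(\mu_z-\mu_{z'})o_i$. The journeys to and from the loops cancel. Collecting the remaining terms at each point, we find
\[\sum_{z\in X}c_z\mu_z-\sum_{j=1}^l\tau(y_j)\chi(y_1\cdots y_{j-1})=0,\]
where each $c_z$ is $\tau(a)$ or $\tau(a)\pm(o_1-o_2)$, and so is non-zero.

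This sum has at most $2N\ell$ terms, and their images under $\pi$ lie within $N\ell$ of the origin. By Proposition \ref{prop:isolated}, each term $c_z\mu_z$ has another term within distance $D$. Since $D<\ell$, that term does not come from $X$. So for each $z\in X$, some point $\pi(y_1\cdots y_j)$ is within $D$ of $\pi(u_z)$.

The points $\pi(y_1\cdots y_j)$ form a closed path with at most $n$ steps, each of norm at most one. Ordering $X$ along this path gives a tour of length at most
\[(n+2D|X|)/\ell\leq|X|+B.\]
By Lemma \ref{lem:tour} the cover exists. This proves Theorem \ref{thm:hard}.

\begin{proof}[Proof of Corollary \ref{cor:examples}]
In (1), send $a,t,s$ to the maps $z+1$, $z/x$, $z/(1+x)$ of $\Q(x)$. Here, and in (3), the rank is two, the dimension is at least two, and the generating set is rectilinear.

In (2), put $Q=G/G'$. The finitely generated $\Q[Q]$-module $G'\otimes\Q$ has infinite dimension over $\Q$. So its support contains a prime whose residue field $K$ is transcendental over $\Q$. This gives $\chi\colon Q\to K^\times$ and a non-zero equivariant map $G'\to K$. Since $\chi$ is non-trivial and $Q$ is abelian, $H^2(Q,K)=0$, so this map extends to $\rho\colon G\to\Aff(K)$. The image is non-abelian of infinite Hirsch length, and the dimension is at least two.

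Normal subgroups of $G$ are finitely normally generated \cite{Hall}, so $\rho(G)$ is finitely presented. A finitely presented abelian-by-(infinite cyclic) group is an ascending HNN extension of a finitely generated abelian group \cite{BS}, and so has finite Hirsch length. Hence the rank of $\rho$ is not one. It is therefore two, and Theorem \ref{thm:hard} applies.
\end{proof}

\section{Hardness part two}

Let $G\leq\Aff(K_1)\times\dots\times\Aff(K_m)$ be finitely generated and meet each factor non-trivially. We may assume the fields are finitely generated. Write $\rho_i$ for the projections and $\chi_i$ for their multipliers. Call a factor {\em active} if $\rho_i(G)$ is non-abelian and $\chi_i(G)$ is infinite.

\begin{prop}\label{prop:two}
Suppose factors $1$ and $2$ are active, and some $y\in G$ has $\chi_1(y)=1$ and $\chi_2(y)$ of infinite order. Then the bounded geodesic length problem is NP-complete for some finite generating set of $G$.
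\end{prop}

We use the second factor to hold a program, and the first as its memory. Storing a vector as a sum of powers is the device used for subset sum problems in \cite{MNU}. The program is what allows us to keep the generators fixed.

\subsection*{Step 1}
Our machine has a register $\sigma\in\{1,2,3\}$, which must equal $1$ at the start and at the end, and a head on a row of integer cells, all initially zero. There are nine instructions $\lambda$:
\begin{itemize}
\item \texttt{guess} puts any value in the register;
\item \texttt{left} and \texttt{right} move the head;
\item $\texttt{add}_j^{\pm}$, for $j=1,2,3$, adds $\pm1$ to the current cell if $\sigma=j$.
\end{itemize}
Let $\mu(\lambda)\in\{0,\pm1\}$ be the move of the head, and $\epsilon(\lambda,\sigma)\in\{0,\pm1\}$ the amount added.

It is NP-complete to decide, given triples of variables, whether some assignment makes exactly one variable of each triple true \cite{Schaefer}. Given such an instance, allot a cell to each pair of occurrences of the same variable. For each triple, the program guesses which position is true, and then visits the cell of each pair involving that triple. It executes $\texttt{add}_j^+$ if position $j$ is the first member of the pair, and $\texttt{add}_j^-$ if it is the second. The program ends with \texttt{guess}.

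Every run leaves each cell in $\{0,\pm1\}$. Some run leaves all cells zero if and only if the instance is solvable.

\subsection*{Step 2}
We choose the generators. For $i=1,2$ let $T_i=G'\cap\Aff(K_i)$, a group of translations of $K_i$. The non-abelian group $\rho_i(G)$ has trivial center, so $T_i$ contains a non-trivial commutator of $G\cap\Aff(K_i)$ with $G$. Being invariant under $\chi_i(G)$, it is infinite. Fix $1\neq a\in T_1$.

An element of infinite order in a finitely generated field has absolute value different from one, for some absolute value on that field \cite[Lemma 4.1]{Tits}. So we may assume $|\chi_2(y)|<1$, and we may pick $x\in G$ such that $\alpha=\chi_1(x)$ has $|\alpha|\geq2$. A finite sum of distinct powers of $\alpha$ with coefficients $\pm1$ is then non-zero unless it is empty.

The elements $x,y$ are independent in $(G/G')\otimes\Q$, as one sees by applying $\chi_1$ and then $\chi_2$. So there is a homomorphism $\psi\colon G\to\Z$ with $\psi(x)=0<\psi(y)$.

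Let $G$ act on $K_2$ by $\rho_2$, with the coordinate chosen so that $y$ fixes $0$. Choose distinct elements $b_1=1,b_2,b_3$ of $T_2$. Since $T_2$ is infinite, we can choose $d_\lambda\in T_2$ so that the nine finite sets
\[Z_\lambda=\{\,b_{\sigma'}b_\sigma^{-1}d_\lambda x^{\mu(\lambda)}(0)\ :\ 1\leq\sigma,\sigma'\leq3\,\}\]
are disjoint. Let $\Omega\subset K_2$ be an open disc about $0$ containing these sets and the points $b_\sigma(0)$.

Take any finite generating set $S_0$, and fix $k$ so large that:
\begin{itemize}
\item $k\psi(y)>|\psi(s)|$ for all $s\in S_0$;
\item each map $f=b_{\sigma'}b_\sigma^{-1}d_\lambda x^{\mu(\lambda)}y^k$ sends $\Omega$ into itself, and two of them have disjoint images of $\Omega$ unless they agree at $0$.
\end{itemize}
This is possible because $f(0)$ does not depend on $k$, while $f(\Omega)$ shrinks to it as $k$ grows. Note that $f(0)$ determines both $\lambda$ and $b_{\sigma'}b_\sigma^{-1}$.

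Let $S$ consist of $S_0$ and the elements
\[s(\lambda,\sigma,\sigma')=b_\sigma^{-1}\,d_\lambda\,a^{\epsilon(\lambda,\sigma)}\,x^{\mu(\lambda)}\,y^k\,b_{\sigma'},\]
where we require $\sigma'=\sigma$ unless $\lambda=\texttt{guess}$.

\subsection*{Step 3}
Given the program $\lambda_1,\dots,\lambda_n$, put
\[g=\prod_{i=1}^nd_{\lambda_i}x^{\mu(\lambda_i)}y^k.\]
Since $\psi(g)=nk\psi(y)$, we have $|g|\leq n$ if and only if $g$ is a product
\begin{equation}\label{eq:run}
s(\lambda'_1,\sigma_1,\sigma'_1)\cdots s(\lambda'_n,\sigma_n,\sigma'_n).
\end{equation}

The element $a$ acts trivially on $K_2$. So \eqref{eq:run} acts there as $f_1\cdots f_nb_{\sigma'_n}$, where
\[f_i=b_{\sigma'_{i-1}}b_{\sigma_i}^{-1}d_{\lambda'_i}x^{\mu(\lambda'_i)}y^k,\qquad\sigma'_0=1.\]
The image of $0$ lies in $f_1(\Omega)$, which determines $f_1$. Cancelling $f_1$ and repeating determines every $f_i$, and finally $b_{\sigma_n'}$. Hence if \eqref{eq:run} equals $g$, then $\lambda'_i=\lambda_i$ and $\sigma_i=\sigma'_{i-1}$ for all $i$, and $\sigma'_n=1$. That is, \eqref{eq:run} describes a run of the program.

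For any run, the elements $b_\sigma$ in \eqref{eq:run} cancel. Move the powers of $a$ to the left, recalling that $a$ commutes with $y$ and with $T_2$. The product becomes $hg$, where $h\in T_1$ is $a$ scaled by $\sum_j\epsilon_j\alpha^j$, and $\epsilon_j$ is the final content of cell $j$. By the choice of $\alpha$, we have $h=1$ if and only if all cells are zero. So $|g|\leq n$ exactly when the instance is solvable, which proves Proposition \ref{prop:two}.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Say $\rho_1$ is wide. If its rank is at least two, apply Theorem \ref{thm:hard}. So suppose its rank is one. If $\chi_i(\ker\chi_1)$ contains an element of infinite order for some active factor $i$, apply Proposition \ref{prop:two}.

Otherwise, choose a finite index subgroup $H$ such that every $\chi_i(H)$ is torsion-free, and put $A=H\cap\ker\chi_1$. In each factor where $\rho_i(G)$ is non-abelian, $A$ acts by translations. So $A$ is abelian, and $H/A\cong\Z$. Then $G$ is virtually abelian-by-cyclic, contrary to hypothesis.
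\end{proof}

\end{document}
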